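# Larmor Spectra, Constant Peel, and the Rigidity of Planck's Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planck-distributed radiation from an accelerating electron is known on special trajectories, where it comes with a plateau in the peel acceleration. We prove that at ultra-relativistic speeds the two properties are equivalent for every straight-line motion from rest with non-decreasing speed. The distance of the spectrum from Planck's law is bounded above and below by constant multiples of one kinematic quantity, essentially the variance of the peel. For arbitrary worldlines in 3+1 dimensions we prove a sharp lower bound on the mean square frequency of the radiation. The bound equals the Planck value, and approaching it forces longitudinal acceleration with constant peel.

## I. Introduction

A black hole of surface gravity $\kappa$ radiates at the temperature [1]

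$$T=\frac{\kappa}{2\pi}. \tag{1}$$

A moving mirror does the same when its peel acceleration $\bar\kappa(u)=v''(u)/v'(u)$ has constant magnitude $\kappa$ [2,3]. Here $u=t-z$ and $v=t+z$.

Ievlev and Good [4] argued that Eq. (1) also applies to a classical electron. They studied the trajectory $z=(s/\kappa_0)W(e^{\kappa_0t})$ of [5], where $W$ is the Lambert function and $s=\tanh\eta$ is the final speed. As $s\to1$, the peel levels off at $\kappa_0$. The power levels off at $e^2\kappa_0^2/48\pi$, the value given by the (1+1)-dimensional Stefan-Boltzmann law. The spectrum is exactly [6]

$$I(\omega)=\frac{e^2}{2\pi^2}\Big(\frac{\eta}{s}-1\Big)B\Big(\frac{2\pi\omega}{\kappa_0}\Big),\qquad B(M)=\frac{M}{e^M-1}. \tag{2}$$

The conclusion of [4] is that the plateau and Planck's law are consistent on this trajectory. In this note we prove that each forces the other, for all monotone straight-line motions.

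### A. Special and adiabatic trajectories

Later work has found Planck factors on further solvable electron trajectories [7–9]. For general motion, the closest result is that of Barceló, Liberati, Sonego and Visser [10]. They derive a Planckian Hawking-like flux when the peel varies slowly, $|\bar\kappa'|\ll\bar\kappa^2$, and give a wave-packet argument for the need for this condition.

To our knowledge, no earlier work deduces constant peel from the spectrum with a controlled error. The difficulty is that $I(\omega)$ contains no phase, time or angle information. At low speeds many trajectories can share one spectrum, as noted in [11].

### B. Temperature definition

We set $c=\mu_0=k_B=1$ and quote temperatures as frequencies. The Stoney-scale temperature of [4] is then $e^2T$. "Thermal" refers only to the shape of the spectrum.

Let an electron start from rest, reach rapidity $\eta$, and radiate a finite energy $E$. We define

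$$\kappa=\frac{24\pi E}{e^2\eta},\qquad I_P(\omega)=\frac{e^2\eta}{2\pi^2}B\Big(\frac{2\pi\omega}{\kappa}\Big). \tag{3}$$

This Planck curve has the temperature of Eq. (1) and carries the same energy $E$. We measure the distance from it in two ways:

$$\delta=\sup_{\omega\ge0}\frac{I_P(\omega)-I(\omega)}{I_P(0)},\qquad \delta_1=\frac1E\int_0^\infty|I-I_P|\,d\omega .$$

Let $U_*$ be the duration of the acceleration in retarded time, with long pauses cut short as specified in Sec. III A. The Stefan-Boltzmann deficit $\mathcal D$ is defined by

$$\frac{E}{U_*}=\frac{1}{1+\mathcal D}\,\frac{e^2\kappa^2}{48\pi}. \tag{4}$$

We will see that $0<\mathcal D\le2$, and that $\mathcal D$ is essentially the relative variance of the peel.

### C. Plateau–Planck equivalence

Our first result holds for every straight-line motion from rest with piecewise continuous peel $\bar\kappa\ge0$, finite $E$, and $\eta\ge3$:

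$$\boxed{\;C^{-1}\mathcal D\le\delta\le C\,\mathcal D\;} \tag{5}$$

$$C^{-1}\mathcal D-\frac{C}{\eta}\le\delta_1\le C\,\mathcal D\ln\frac4{\mathcal D}. \tag{6}$$

Throughout, $C$ and $c_i$ denote positive numerical constants independent of the trajectory. Thus the spectrum approaches Planck's law if and only if the peel approaches a plateau. Since Eq. (5) is two-sided, the rate is optimal. No bound on $\bar\kappa'$ is assumed.

Our second result covers curved and non-monotone motion. Consider any $C^3$ worldline whose speed $\beta$ stays bounded away from 1 and whose proper acceleration $\alpha$ vanishes as $\tau\to\pm\infty$. Define

$$d\Lambda=\sqrt{\frac{2}{1+\beta^2}}\;\alpha\,d\tau,\qquad K=2\gamma\alpha\sqrt{2(1+\beta^2)},\qquad \kappa_\Lambda=\frac{24\pi E}{e^2\Lambda},$$

where the total $\Lambda$ and $E$ are assumed finite and nonzero. At high speeds, $\Lambda$ is the accumulated change of rapidity and $K$ generalizes the peel. With $\overline{\omega^2}=E^{-1}\int\omega^2I\,d\omega$, we prove

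$$\boxed{\;\frac{10\,\overline{\omega^2}}{\kappa_\Lambda^2}\ge1+2\Big\langle\Big(\frac{K}{\kappa_\Lambda}-1\Big)^2\Big\rangle_\Lambda+\frac18\Big\langle\frac{K^3}{\kappa_\Lambda^3}\sin^2\psi\Big\rangle_\Lambda\;} \tag{7}$$

The averages are taken with $d\Lambda/\Lambda$. The angle $\psi$ lies between the rest-frame acceleration and the direction of motion. A Planck curve at temperature $\kappa_\Lambda/2\pi$ makes the left side exactly 1, so no worldline radiates a softer spectrum in this sense. The constant 10 is optimal.

In Sec. II we rewrite the radiation integral. Sec. III relates $\mathcal D$ to the plateaus. Sec. IV proves Eqs. (5) and (6), and Sec. V proves Eq. (7). Sec. VI concludes.

## II. Energy radiated by an electron

### A. Spectral amplitude

Until Sec. V the motion is straight, with $\bar\kappa\ge0$. Let $x=\ln v'(u)$, which is twice the instantaneous rapidity. It rises from $0$ to $X=2\eta$, and $\bar\kappa=x'(u)$. With $\sigma(\xi)=1/(1+e^{-\xi})$, define the integrals along the trajectory

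$$F_y(\omega)=\int e^{i\omega(u+e^{-y}v)}\,d\sigma(x-y),\qquad S(\omega)=\int_{-\infty}^{\infty}|F_y(\omega)|^2dy. \tag{8}$$

The classical spectral distribution is [12]

$$\frac{dI}{d\Omega}=\frac{e^2\sin^2\theta}{16\pi^3}\left|\int e^{i\omega(t-z\cos\theta)}\,d\Big(\frac{\beta}{1-\beta\cos\theta}\Big)\right|^2 .$$

We write $\hat I=4\pi^2I/e^2$, so that $\hat I_P=XB(2\pi\omega/\kappa)$, and parametrize the angle in two ways.

First take $\cos\theta=\tanh(y/2)$. Then $t-z\cos\theta=\sigma(y)(u+e^{-y}v)$, the differential equals $2\,d\sigma(x-y)/\sin^2\theta$, and $d\Omega=\pi\sin^2\theta\,dy$. Hence

$$\hat I(\omega)=\int\big|F_y\big(\sigma(y)\omega\big)\big|^2dy. \tag{9}$$

Next take $1-\cos\theta=e^{-y}$. Then $t-z\cos\theta=u+e^{-y}z$ and $\beta/(1-\beta\cos\theta)=e^y\sigma(\tilde x-y)$, where $\tilde x=\ln z'(u)=\ln[(e^x-1)/2]$. Hence

$$\hat I(\omega)=\int w(y)\,|\tilde F_y(\omega)|^2dy,\qquad w=\max\big(0,1-\tfrac12e^{-y}\big). \tag{10}$$

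Here $\tilde F$ is Eq. (8) with $(v,x)$ replaced by $(z,\tilde x)$.

### B. Interference between stages

Because $x$ never decreases, $|F_y|\le\mu(y)\equiv\sigma(X-y)-\sigma(-y)$, with equality at $\omega=0$. Direct integration gives

$$\int\mu\,dy=X,\qquad \hat I(0)=\int\mu^2dy=X\coth\frac X2-2. \tag{11}$$

For $X\ge6$ the last expression is below $X-1$, so $\delta\ge1/X$.

Now cut the motion at $x=x_0$ into two stages. Their amplitudes are bounded by $\sigma(x_0-y)$ and $1-\sigma(x_0-y)$. Since $\int\sigma(1-\sigma)\,dy=1$, at every frequency

$$|S-S_1-S_2|\le2. \tag{12}$$

We also cut Eq. (10) at $\beta=1/2$, that is, at $\tilde x=0$ or $x=\ln3$. Let $\tilde F^+$ be the amplitude of the later stage and $\tilde S=\int|\tilde F^+_y|^2dy$. With $A=\sigma(-y)$,

$$w|\tilde F|^2\ge|\tilde F^+|^2-(1-w)(1-A)^2-2A(1-A).$$

Using $1-w\le A/[2(1-A)]$ and integrating,

$$\hat I(\omega)\ge\tilde S(\omega)-\tfrac52 . \tag{13}$$

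### C. Total energy emitted

The Larmor power per unit retarded time is $\bar P=e^2\alpha^2/[6\pi(1-\beta)]$. Since $\bar\kappa=2\alpha e^{x/2}$,

$$\bar P=\frac{e^2}{48\pi}\,\bar\kappa^2(1+e^{-x}),\qquad \int\bar\kappa^2(1+e^{-x})\,du=\kappa X. \tag{14}$$

The second equation is Eq. (3). In Secs. III and IV we choose the unit of time so that $\kappa=1$.

## III. Thermal plateaus

### A. Duration of the acceleration

Divide $(0,X)$ into $N=\lfloor X\rfloor$ equal cells of length $\ell$, so $1\le\ell<2$. Let $U_j$ be the retarded time spent in cell $j$. A pause at the boundary of two cells is assigned to the earlier one. At constant peel each cell would take the time $\ell/\kappa$. We set

$$U_*=\sum_{j=1}^N\min(U_j,\,3\ell/\kappa),$$

and call a cell *slow* if $U_j>3\ell/\kappa$.

Some such cap is necessary. By the argument for Eq. (12), inserting one pause of any length changes $\hat I$ by at most 4. Also, the Lambert trajectory spends an infinite time in its first and last cells.

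### B. Constant peel acceleration

Eq. (4) says that $U_*=X(1+\mathcal D)$, so $\mathcal D\le2$. Define

$$d_j=\int_{\text{cell }j}\bar\kappa^2du+\min(U_j,3\ell)-2\ell,\qquad R=\int\bar\kappa^2e^{-x}du .$$

Summing and using Eq. (14) gives the identity

$$X\mathcal D=\sum_jd_j+R. \tag{15}$$

Every term is non-negative, because $\int_{\text{cell }j}\bar\kappa\,du=\ell$ implies

$$d_j=\begin{cases}\int_{\text{cell }j}(\bar\kappa-1)^2du, & \text{cell not slow},\\[2pt] \int_{\text{cell }j}\bar\kappa^2du+\ell, & \text{cell slow}.\end{cases}$$

If the first cell is slow, then $d_1\ge1$. Otherwise Cauchy-Schwarz gives $\int_{\text{cell }1}\bar\kappa^2du\ge\ell/3$, so $R\ge\exp(-2)/3$. In both cases

$$X\mathcal D\ge1/23. \tag{16}$$

Also $R\le\sum_j(d_j+2\ell)\exp(1-j)\le\sum_jd_j+7$. Hence $\mathcal D\to0$ exactly when all of the following hold:

- The final rapidity tends to infinity.
- Slow cells hold a vanishing fraction of the rapidity and of the energy.
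- On the other cells, the peel tends to $\kappa$ in mean square.

This is what we mean by a plateau.

### C. Constant power emission

The power then has a plateau too. Let $\bar P_c=e^2\kappa^2/48\pi$. Eq. (14) gives

$$|\bar P/\bar P_c-1|\le(\bar\kappa-1)^2+2|\bar\kappa-1|+\bar\kappa^2e^{-x}.$$

By Eq. (15) and Cauchy-Schwarz, the integral of the left side over the cells that are not slow is at most $U_*(\mathcal D+2\sqrt{\mathcal D})$.

## IV. Planck spectrum

We use the following properties of $B$. It is decreasing and convex on the whole real line, and

$$B(M)-MB'(M)=\frac{M^2}{4\sinh^2(M/2)}\le1. \tag{17}$$

For $M\ge0$ we have $-1\le MB'\le0$ and $B\le e^{-M/2}$.

### A. Periodic peel

We first evaluate Eq. (8) for an auxiliary eternal motion with $x(u+U_0)=x(u)+X_0$, where $X_0>0$. Take $v=\int_{-\infty}^ue^x\,du$, so that $v(u+U_0)=e^{X_0}v(u)$. Then $e^{i\omega u}v^{-i\omega U_0/X_0}$ is a $C^1$ function of $\ln v$ with period $X_0$. It therefore has an absolutely convergent Fourier series:

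$$e^{i\omega u}=\sum_{l\in\mathbb Z}b_l\,v^{i\lambda_l},\qquad \lambda_l=\frac{\omega U_0+2\pi l}{X_0}.$$

Parseval's identity gives $\sum|b_l|^2=1$ and $\sum\lambda_l|b_l|^2=\omega U_0/X_0$.

Put $q=\omega e^{-y}$ and give $q$ a small positive argument. Integration by parts yields

$$F_y=-iq\int_0^\infty e^{i\omega u+iqv}dv=\sum_lb_l\,\Gamma(1+i\lambda_l)(-iq)^{-i\lambda_l}.$$

Let $\arg q\to0$. The left side converges by dominated convergence in Eq. (8). The right side converges in mean square over a period, because its terms have squared modulus at most $C(1+|\lambda_l|)|b_l|^2$. For real $q$, the factor multiplying $b_l$ has squared modulus $B(2\pi\lambda_l)$. By Parseval and convexity,

$$\int_0^{X_0}|F_y|^2dy=X_0\sum_l|b_l|^2B(2\pi\lambda_l)\ge X_0B\Big(\frac{2\pi\omega U_0}{X_0}\Big). \tag{18}$$

The Gamma integral is the standard one [1–3]. Shifted Planck factors were found perturbatively for an oscillating horizon in [13]. For constant peel $k$ only $l=0$ occurs, and

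$$|F_y(\omega)|^2=B(2\pi\omega/k). \tag{19}$$

### B. From the plateau to Planck's law

Take a finite stage in which $x$ rises by $X_0$ during the time $U_0$. Shifting $x$ by a constant only shifts $y$, so we may start the stage at $x=0$. Repeat it periodically.

The $j$-th copy contributes $F_{y-jX_0}$ times a phase. Its modulus is at most $\mu(y-jX_0)$, with $\mu$ formed from $X_0$, and $\sum_j\mu(y-jX_0)=1$. On the left of Eq. (18), the diagonal terms sum to the quantity $S$ of one stage. The cross terms total at most $\int\mu(1-\mu)\,dy$, which is below 2 by Eq. (11). Therefore

$$S(\omega)\ge X_0B(2\pi\omega U_0/X_0)-2. \tag{20}$$

Now choose $n$ disjoint stages of the electron's motion, with durations $\tau_i$ and gains $\chi_i$ in $x$. We claim

$$\hat I(\omega)\ge\sum_{i=1}^n\chi_iB(2\pi\omega\tau_i/\chi_i)-6n-4. \tag{21}$$

To see this, start from Eq. (13). Isolate the parts of the stages with $\beta\ge1/2$ by at most $2n$ cuts, each costing 2 by Eq. (12). Apply Eq. (20) to each part, in the variables $(z,\tilde x)$, at a further cost of $2n$.

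Each part lasts at most $\tau_i$. Since $d\tilde x/dx>1$, the gains in $\tilde x$ fall short of the $\chi_i$ by at most $\ln3$ in total. By Eq. (17), $\chi B(2\pi\omega\tau/\chi)$ increases with $\chi$ at a rate of at most 1, and it decreases with $\tau$. As $5/2+\ln3<4$, Eq. (21) follows.

In terms of $I$, the $i$-th term of Eq. (21) is $\tau_iJ(\omega)$, where

$$J(\omega)=\frac{e^2}{2\pi}\,\frac{\omega}{e^{\omega/T_i}-1},\qquad T_i=\frac{\chi_i}{2\pi\tau_i}.$$

This is the distribution that Ref. [4] supposed to underlie the power plateau.

Let there be $N_s$ slow cells. By Eq. (15), $N_s\le N_s\ell\le X\mathcal D$. The other cells form $n\le N_s+1$ unbroken stages, with

$$\sum\chi_i=X-N_s\ell,\qquad \sum(\tau_i-\chi_i)=X\mathcal D-2N_s\ell\le X\mathcal D .$$

For $M=2\pi\omega$, convexity gives $\chi_iB(M\tau_i/\chi_i)\ge\chi_iB(M)+MB'(M)(\tau_i-\chi_i)$. Eq. (21) then yields $\hat I\ge XB(M)-8X\mathcal D-10$. With Eq. (16),

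$$\delta\le8\mathcal D+10/X\le238\,\mathcal D .$$

This is the upper bound in Eq. (5). Since $I$ and $I_P$ have equal areas,

$$\delta_1\le\frac{12}{\pi^2}\int_0^\infty\min(\delta,e^{-M/2})\,dM,$$

which gives the upper bound in Eq. (6).

### C. From Planck's law to the plateau

For the converse we test the spectrum with a single weight,

$$\mathcal W[f]=\frac2\pi\int_0^\infty\frac{f(\omega)}{1+\omega^2}\,d\omega,\qquad \mathcal W[\cos\omega\Delta]=e^{-|\Delta|}.$$

This weight turns the oscillating radiation integral into a positive one, to which Jensen's inequality applies.

*Constant peel.* Let $g(k)=\mathcal W[B(2\pi\omega/k)]$. Integrating by parts,

$$g(k)=\frac2\pi\int_0^\infty\arctan\Big(\frac{kM}{2\pi}\Big)\,\big[-B'(M)\big]\,dM .$$

So $g(0)=0$ and $g<1$, and for $k>0$ we have $g'>0$ and $g''<0$. Applying $\mathcal W$ to Eq. (19) gives a second expression,

$$g(k)=\iint_{\mathbb R^2}\sigma'(\xi_1)\sigma'(\xi_2)\,e^{-\Delta_0/k}\,d\xi_1d\xi_2,\qquad \Delta_0=\Big|\int_{\xi_1}^{\xi_2}(1+e^\xi)\,d\xi\Big|. \tag{22}$$

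Let $L(k)=g(1)+g'(1)(k-1)$ be the tangent at $k=1$. Strict concavity gives $L(0)>0$, so we can fix a number $k_*\in(0,1)$ with $g(k_*)<L(0)$. Write $\hat k=\max(k,k_*)$. Then for all $k\ge0$,

$$L(k)-g(\hat k)\ge c_1\frac{(k-1)^2}{\hat k}. \tag{23}$$

For $k\le k_*$, the left side is at least $L(0)-g(k_*)$, while $(k-1)^2/\hat k$ is bounded. For $k\ge k_*$, the ratio of the left side to $(k-1)^2/k$ is continuous and positive. Its limits are $-g''(1)/2$ at $k=1$ and $g'(1)$ at infinity, so it has a positive infimum.

*General peel.* Applying $\mathcal W$ to Eq. (9),

$$\mathcal W[\hat I]=\int dy\iint_{[0,X]^2}\sigma'(x_1-y)\,\sigma'(x_2-y)\,e^{-\sigma(y)\Delta}\,dx_1dx_2. \tag{24}$$

Here $\Delta=\int(1+e^{x-y})\,du$ is taken between the moments at which $x_1$ and $x_2$ are passed. We bound Eq. (24) in three steps.

(i) We have $e^{-\sigma\Delta}\le e^{-\Delta}+1-\sigma$ and $\mu(y)\le\sigma(y)$. Replacing $e^{-\sigma\Delta}$ by $e^{-\Delta}$ therefore costs at most $\int(1-\sigma)\sigma^2dy=1/2$.

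(ii) Let $k(x)$ be the peel as a function of $x$. It is defined and positive for almost every $x$, and $du\ge dx/\hat k$. Let $\hat\Delta\le\Delta$ be obtained by replacing $du$ with $dx/\hat k$. The time removed from cell $j$ is

$$t_j=U_j-\int_{\text{cell }j}\frac{dx}{\hat k}\ge0 .$$

For $2\le j\le N-1$, consider the region where $x_1$, $y$, $x_2$ lie in cells $j-1$, $j$, $j+1$ respectively. There $\Delta\ge\hat\Delta+t_j$. Also $|x_i-y|<4$, so $\hat\Delta\le C$ and both factors $\sigma'$ are bounded below. These regions are disjoint and have volume at least 1. Replacing $\Delta$ by $\hat\Delta$ thus raises the integral by at least $c_2\sum_{j=2}^{N-1}\min(t_j,1)$.

(iii) Take $x_1<x_2$ and $\xi_i=x_i-y$. Then $\hat\Delta$ is the average of $\Delta_0/\hat k(x)$ with the probability density $(1+e^{x-y})/\Delta_0$ on $(x_1,x_2)$. By Jensen's inequality,

$$e^{-\hat\Delta}\le\int_{x_1}^{x_2}\frac{1+e^{x-y}}{\Delta_0}\,e^{-\Delta_0/\hat k(x)}\,dx .$$

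Insert this bound, and its counterpart for $x_2<x_1$. At fixed $x$, change variables from $(y,x_1,x_2)$ to $(\xi=x-y,\xi_1,\xi_2)$, with unit Jacobian. Extend $\xi_1$ and $\xi_2$ to the whole line, which only increases the result. The $\xi$ integral between $\xi_1$ and $\xi_2$ equals 1, and Eq. (22) leaves $g(\hat k(x))$.

Together the three steps give

$$\mathcal W[\hat I]\le\int_0^Xg(\hat k)\,dx-c_2\sum_{j=2}^{N-1}\min(t_j,1)+\frac12. \tag{25}$$

*Comparison.* Eq. (14) gives $\int k\,dx=X-R$. Hence $\int L(k)\,dx=Xg(1)-g'(1)R$, where $Xg(1)=\mathcal W[\hat I_P]$. Let $H_j=\int_{\text{cell }j}(k-1)^2\,dx/\hat k$. Eqs. (23) and (25) yield

$$\mathcal W[\hat I_P-\hat I]\ge g'(1)R+c_1\sum_jH_j+c_2\sum_{j=2}^{N-1}\min(t_j,1)-\frac12 .$$

The inequality $k+1/\hat k-2\le(k-1)^2/\hat k$ holds with equality for $k\ge k_*$. For $k<k_*$ it follows from $k_*+1/k_*-2=(1-k_*)^2/k_*$. Consequently

$$d_j\le\int_{\text{cell }j}\Big(k+\frac1{\hat k}-2\Big)dx+\min(t_j,3\ell)\le H_j+6\min(t_j,1).$$

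The two end cells contribute at most 2 to $\sum_j\min(t_j,1)$. So Eq. (15) gives

$$\mathcal W[\hat I_P-\hat I]\ge c_3X\mathcal D-C. \tag{26}$$

The left side is at most $X\delta$, and also at most $X\delta_1/6$. Since $1/X\le\delta$, this proves the lower bounds in Eqs. (5) and (6).

For the Lambert trajectory, Eq. (2) gives $\delta\le1/\eta$. Eqs. (5) and (16) then show that $\mathcal D$ is of order exactly $1/\eta$. The peel and power plateaus found in [4] thus follow from the spectrum alone.

### D. Moving mirror model

The electron–mirror correspondence [14,7] states that $dI/d\Omega=e^2\omega^2|\beta^R_{pq}|^2/4\pi$, with $p,q=\omega(1\pm\cos\theta)/2$. It identifies $S(p)/4\pi^2$ with the mirror's right-side energy spectrum $p\int|\beta^R_{pq}|^2dq$. The total energy on that side is $\int\bar\kappa^2du/48\pi$, see e.g. [15].

Define $\kappa$ from this energy, so that $R$ is absent from Eq. (15). The arguments above then apply directly to $S$, without Eq. (13) or step (i). They give $C^{-1}\mathcal D\le\delta\le8\mathcal D+3/\eta$ for the dynamical Casimir spectrum.

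## V. Arbitrary worldlines

### A. Spectral sum rule

Let $r^\mu(\tau)$ be the worldline and $V=\dot r$, with signature $(+,-,-,-)$. For $n=(1,\mathbf n)$ null, put $\phi=n\cdot r$. The spectral distribution is [12]

$$\frac{dI}{d\Omega}=\frac{e^2}{16\pi^3}\Big|\int e^{i\omega\phi}\,\partial_\phi^2\mathbf r_\perp\,d\phi\Big|^2,$$

where $\perp$ means transverse to $\mathbf n$. Introduce a second null vector $m=(1,\mathbf m)$ and define

$$G(m)=\int d\Omega\,(n\cdot m)^3\int_0^\infty\omega^2\frac{dI}{d\Omega}\,d\omega .$$

The average of $(n\cdot m)^3$ over the direction $\mathbf m$ is 2. Hence $\int\omega^2I\,d\omega=\frac12\langle G\rangle_{\mathbf m}$. By Parseval's identity,

$$G=\frac{e^2}{16\pi^2}\int d\tau\int d\Omega\,(n\cdot m)^3(n\cdot V)\,|\partial_\phi^3\mathbf r_\perp|^2 .$$

The four-vector $\partial_\phi^3r$ is orthogonal to $n$, so $|\partial_\phi^3\mathbf r_\perp|^2$ is minus its Minkowski square. Since $\partial_\phi=(n\cdot V)^{-1}\partial_\tau$, the integrand is a scalar homogeneous of degree $-2$ in $n$. Its angular integral is therefore Lorentz invariant, and we evaluate it in the instantaneous rest frame.

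In that frame $\dot V=(0,\mathbf a)$ and $\ddot V=(\alpha^2,\mathbf j)$, and

$$\partial_\phi^3\mathbf r_\perp=\mathbf j_\perp+3(\mathbf n\cdot\mathbf a)\,\mathbf a_\perp .$$

Also $m=h(1,-\boldsymbol\epsilon)$, where $h=V\cdot m$ and $\boldsymbol\epsilon$ is a unit vector. With $\nu=\mathbf n\cdot\boldsymbol\epsilon$,

$$G=\frac{e^2}{4\pi}\int h^3Q\,d\tau,\qquad Q=\big\langle(1+\nu)^3\,|\mathbf j_\perp+3(\mathbf n\cdot\mathbf a)\mathbf a_\perp|^2\big\rangle_{\mathbf n}.$$

Split $\mathbf a=(a_1,\mathbf a_T)$ and $\mathbf j=(j_1,\mathbf j_T)$ along and across $\boldsymbol\epsilon$. For $p=0,\dots,4$, the moments $\langle(1+\nu)^3\nu^p\rangle$ are $2,\ \frac65,\ \frac{14}{15},\ \frac{26}{35},\ \frac{22}{35}$. They give

$$105\,Q=112j_1^2+154j_T^2+(288a_1^2-144a_T^2)j_1+468\,a_1\,\mathbf a_T\!\cdot\mathbf j_T+288a_1^4+522a_1^2a_T^2+234a_T^4. \tag{27}$$

### B. Lower bound

Set $Y=j_1+\alpha^2$, so that $\dot h=ha_1$ and $\ddot h=hY$. Eq. (27) becomes

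$$\begin{aligned}105\,Q={}&112\alpha^4+64a_1^2Y+\big(112Y^2-368Ya_T^2+378a_T^4\big)\\&+\big(154j_T^2+468\,a_1\,\mathbf a_T\!\cdot\mathbf j_T+378a_1^2a_T^2\big).\end{aligned}$$

The second term drops out of $G$, because $h^3a_1^2Y=\frac13\,d(\dot h^3)/d\tau$ and $\dot h\to0$ at both ends.

Now complete the squares in $Y$ and $\mathbf j_T$. Both $378-184^2/112$ and $378-234^2/154$ exceed 21, so the two brackets sum to at least $21\alpha^2a_T^2$. Thus

$$G\ge\frac{e^2}{4\pi}\int h^3\Big(\frac{16}{15}\alpha^4+\frac15\alpha^2a_T^2\Big)d\tau. \tag{28}$$

It remains to average over $\mathbf m$. In the laboratory frame $h=\gamma(1-\boldsymbol\beta\cdot\mathbf m)$, which gives

$$\langle h^3\rangle_{\mathbf m}=\gamma^3(1+\beta^2),\qquad \langle h\dot h^2\rangle_{\mathbf m}=\gamma\big(2\dot\gamma^2+\tfrac13\alpha^2\big).$$

Using $h^3a_T^2=h^3\alpha^2-h\dot h^2$ and $\dot\gamma=\gamma\beta\alpha\cos\psi$,

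$$\langle h^3a_T^2\rangle_{\mathbf m}=\gamma\alpha^2\big(\tfrac23+2\gamma^2\beta^2\sin^2\psi\big)\ge\tfrac23\gamma^3(1+\beta^2)\,\alpha^2\sin^2\psi .$$

We have $K\,d\Lambda=4\gamma\alpha^2d\tau$ and $K^3d\Lambda=32\gamma^3(1+\beta^2)\alpha^4d\tau$. Eq. (28) and Larmor's formula therefore give

$$\int_0^\infty\omega^2I\,d\omega\ge\frac{e^2}{240\pi}\int K^3\Big(1+\frac{\sin^2\psi}8\Big)d\Lambda,\qquad E=\frac{e^2}{24\pi}\int K\,d\Lambda. \tag{29}$$

The second equation says that $\rho=K/\kappa_\Lambda$ has mean 1. Dividing the two relations and using $\rho^3\ge1+3(\rho-1)+2(\rho-1)^2$ proves Eq. (7).

### C. Saturation by Planck's law

For straight motion from rest with $\bar\kappa\ge0$,

$$K=\bar\kappa\sqrt{1+e^{-2x}},\qquad \Lambda=\sinh^{-1}(\sqrt2\sinh\eta)=\eta+O(1).$$

Suppose that a worldline has the spectrum of Eq. (2). Then $\overline{\omega^2}=\kappa_0^2/10$ and $\kappa_\Lambda=\kappa_0(\eta/s-1)/\Lambda$. The left side of Eq. (7) equals $\Lambda^2/(\eta/s-1)^2$.

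For the Lambert trajectory this is $1+O(1/\eta)$, so the constant in Eq. (7) cannot be improved.

More generally, consider any family of worldlines, curved or not, with this spectrum and with $\Lambda/\eta\to1$ as $\eta\to\infty$. Both averages in Eq. (7) must tend to zero. The acceleration then becomes longitudinal, and $K$ tends to $\kappa_0$ in mean square.

## VI. Conclusion

For an ultra-relativistic electron accelerating monotonically along a line, Planck's law, the Stefan-Boltzmann law and constant peel acceleration are equivalent. By Eq. (5), the errors in the three statements have the same order. This turns the consistency found in [4] for one trajectory into a property of all such motions. For general worldlines, Eq. (7) identifies the Planck value as the least mean square frequency allowed at given energy and accumulated rapidity.

We have not optimized the constants in Eq. (5), or decided whether the logarithm in Eq. (6) is needed. For curved or non-monotone motion, the converse uses the second moment of the spectrum and the kinematic quantity $\Lambda$. The self-force plateau of [4] involves $\bar\kappa'$, which $\mathcal D$ does not control, and we make no claim about it.

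## References

[1] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[2] P. C. W. Davies and S. A. Fulling, Proc. R. Soc. Lond. A **356**, 237 (1977).

[3] R. D. Carlitz and R. S. Willey, Phys. Rev. D **36**, 2327 (1987).

[4] E. Ievlev and M. R. R. Good, "Larmor temperature, Casimir dynamics, and Planck's law," arXiv:2211.00946.

[5] M. R. R. Good and P. C. W. Davies, "Infrared acceleration radiation," Found. Phys. **53**, 53 (2023).

[6] E. Ievlev and M. R. R. Good, "Thermal Larmor radiation," arXiv:2303.03676.

[7] E. Ievlev, M. R. R. Good and E. V. Linder, "IR-finite thermal acceleration radiation," arXiv:2304.04412.

[8] E. Ievlev, M. R. R. Good and P. C. W. Davies, "Electron-mirror duality and thermality," arXiv:2405.06086.

[9] M. R. R. Good, "An advanced undergraduate derivation of acceleration thermality," arXiv:2607.08184.

[10] C. Barceló, S. Liberati, S. Sonego and M. Visser, Phys. Rev. D **83**, 041501 (2011); see also arXiv:1011.5911.

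[11] M. R. R. Good, E. Ievlev and A. Almaskhan, "Apparent fermionic spectra for bosonic radiation: accelerated charge kinematics," arXiv:2606.02824.

[12] J. D. Jackson, *Classical Electrodynamics*, 3rd ed. (Wiley, 1999), Sec. 14.5.

[13] C. Barrabès, V. Frolov and R. Parentani, "Metric fluctuation corrections to Hawking radiation," arXiv:gr-qc/9812076.

[14] A. I. Nikishov and V. I. Ritus, J. Exp. Theor. Phys. **81**, 615 (1995).

[15] E. Bianchi and M. Smerlak, Phys. Rev. D **90**, 041904 (2014).
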